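\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
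\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title[Quadratic pairs without wall-crossing]{Connectedness of the moduli of rank two quadratic pairs without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider rank two bundles of degree $d$ on a compact Riemann surface of genus $g\geq2$, with a quadratic form valued in a fixed line bundle $U$. Gothen and Oliveira proved that their moduli spaces are connected, for all values of the stability parameter, when $\deg(U)-d>g-1$. We give a short proof, which also yields irreducibility, by observing that the stack of all such objects is connected and normal. We then recover the connectedness theorem for non-maximal surface group representations in $\SO_0(2,3)$.
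\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ whose genus $g$ is at least two, and a line bundle $U$ on $X$ of degree $d_U$. A \emph{quadratic pair} is a vector bundle $V$ together with a non-zero section $\gamma$ of $S^2V^*\otimes U$. Such pairs generalize orthogonal bundles, and they occur as minima of the Hitchin function on moduli spaces of Higgs bundles for real groups. Their semistability involves a real parameter $\alpha$. We write $\cN_\alpha(2,d)$ for the moduli space in rank $2$ and degree $d$, constructed by G\'omez--Sols \cite{GS} and Schmitt \cite{Sch04}.

Our aim is a short proof of the following result (Theorem~\ref{thm:main}). The connectedness statement is the main theorem of Gothen and Oliveira \cite[Theorem~5.3]{GO}.

\begin{theorem*}
If $d_U-d>g-1$ and $\alpha\leq d/2$, then $\cN_\alpha(2,d)$ is non-empty, irreducible and connected.
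\end{theorem*}

The proof in \cite{GO} has two parts. For very negative $\alpha$ it uses the connectedness of every fibre of a Hitchin map, singular and reducible spectral curves included, which is the subject of a separate paper \cite{GO2}. It then describes the flip loci at each critical value of $\alpha$, in order to carry connectedness across the walls. The later survey \cite{Ol} follows the same route. The case $U=K$, $0<d<2g-2$, $\alpha\leq0$, where $K$ is the canonical bundle, is due to Garc\'ia-Prada and Mundet \cite{GM}. Irreducibility was known under stronger hypotheses, which make the relevant parameter spaces projective bundles. See Schmitt \cite{Sch04} for $d_U$ large, and the results of G\'omez--Sols and Oliveira for $d_U-d>2g-2$ recalled in \cite[\S5.1]{Ol}.

We discard the stability condition, and also the condition $\gamma\neq0$. The resulting stack is connected, because $\gamma$ can be scaled to zero. It is smooth where $\det\gamma\not\equiv0$, and the inequality $d_U-d>g-1$ makes the remaining locus have codimension at least two. It is then a normal local complete intersection, and so it is irreducible. Irreducibility, unlike connectedness, passes to open subsets. This settles all values of $\alpha$ at once, critical or not, with no flip loci and no spectral curves.

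The device of obtaining irreducibility from connectedness through Serre's normality criterion is well known; Simpson uses it for spaces of representations in \cite[\S11]{Si}. For the use of stacks in a related irreducibility problem, that of holomorphic chains, see \cite{BGGH}. Our contribution is to notice that the criterion applies to the unrestricted stack of quadratic forms, throughout the range considered in \cite{GO}.

We also reprove the application given in \cite{GO}. Let $\cR_{a,w}$ be the space of conjugacy classes of reductive representations $\pi_1X\to\SO_0(2,3)$ with Toledo invariant $a\in\Z$ and Stiefel--Whitney class $w\in\Z/2$. The result (Theorem~\ref{thm:reps}) reads as follows.

\begin{theorem*}
If $0<|a|<2g-2$, then $\cR_{a,w}$ is connected for both values of $w$.
\end{theorem*}

This requires a supplement for $0<d_U-d\leq g-1$, for which smooth spectral curves suffice. The passage from representations to quadratic pairs is Hitchin's usual one, and we quote the classification of local minima from \cite{ABCGGO}. No result of \cite{GO} or \cite{GO2} is used in the proofs.

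Section~\ref{sec:pairs} contains definitions and standard background. The first theorem is proved in Sections~\ref{sec:local} and~\ref{sec:irreducible}. Section~\ref{sec:application} is needed only for the second.

\section{Quadratic pairs}\label{sec:pairs}

\subsection{Semistability and moduli spaces}

We view $X$ as a smooth projective curve over $\C$. Unless stated otherwise, $V$ has rank $2$ and degree $d$. A section $\gamma\in H^0(X,S^2V^*\otimes U)$ is regarded both as a bilinear form and as a symmetric map $V\to V^*\otimes U$. Its \emph{rank} is its rank at the generic point of $X$.

\begin{definition}\label{def:ss}
Let $\alpha\leq d/2$. A pair $(V,\gamma)$ with $\gamma\neq0$ is \emph{$\alpha$-semistable} if every line subbundle $L\subset V$ satisfies
\begin{enumerate}
\item $\deg L\leq\alpha$ when $\gamma(L)=0$;
\item $\deg L\leq d/2$ when $\gamma(L,L)=0$;
\item $\deg L\leq d-\alpha$ in all cases.
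\end{enumerate}
\end{definition}

Since $d/2\leq d-\alpha$, this is the condition used in \cite{GO}. It is Zariski open in families. Indeed, it may be tested on rank one subsheaves, and over a base of finite type a destabilizing subsheaf has only finitely many possible degrees. The corresponding relative Quot schemes are proper over the base, and the vanishing conditions in (1) and (2) are closed in them.

We use only two properties of the moduli space $\cN_\alpha(2,d)$. Each of its points is represented by an $\alpha$-semistable pair, and each algebraic family of such pairs has a classifying morphism to $\cN_\alpha(2,d)$. For connectedness, only the continuity of the classifying maps matters.

\subsection{The stack of all pairs}

Let $\cB$ be the stack of vector bundles of rank $2$ and degree $d$ on $X$. It is smooth and irreducible, of dimension $4g-4$. We recall its usual charts (see \cite[Chapter~5]{Ne}). Fix $p\in X$ and a large integer $\ell$. The bundles $V$ for which $V(\ell p)$ is globally generated and $H^1(V(\ell p))=0$, together with a basis of $H^0(V(\ell p))$, are parametrized by a smooth irreducible open subset $R=R_\ell$ of a Quot scheme. It is a principal bundle over an open substack of $\cB$, with structure group a general linear group $G$. These open substacks increase with $\ell$ and cover $\cB$. As $R\to\cB$ is smooth, the Kodaira--Spencer map $T_tR\to H^1(\End V_t)$ is onto for every $t\in R$.

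Let $\cQ=\cQ(U,d)$ be the stack of all $(V,\gamma)$ with $V\in\cB$ and $\gamma\in H^0(S^2V^*\otimes U)$, where \emph{$\gamma=0$ is allowed}. Write $\cQ_r$ for the locus where $\gamma$ has rank $r$. Thus $\cQ_2$ is open and $\cQ_0\cong\cB$ is closed. Put
\[
Q_R=\cQ\times_{\cB}R=\{(t,\gamma)\mid t\in R,\ \gamma\in H^0(S^2V_t^*\otimes U)\}.
\]
This is a principal $G$-bundle over an open substack of $\cQ$, so passing from $\cQ$ to $Q_R$ adds $\dim G$ to dimensions.

\begin{remark}\label{rem:image}
Let $\cS\subset\cQ$ be an irreducible open substack. Since $G$ is connected, the preimage of $\cS$ in $Q_R$ is irreducible for large $\ell$, hence connected in the classical topology. The image of $\cS$ under a morphism to a moduli space is the increasing union of the images of these preimages. It is therefore irreducible, and connected in the classical topology.
\end{remark}

From now on we use the notation
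\[
m=d_U-d,\qquad \chi=\chi(S^2V^*\otimes U)=3(m-g+1),\qquad N=\dim\cB+\chi=3m+g-1.
\]

\section{The local structure of \texorpdfstring{$\cQ$}{Q}}\label{sec:local}

In this section $m$ is arbitrary.

\begin{lemma}\label{lem:equations}
The scheme $Q_R$ is locally cut out by $c$ equations in a smooth variety of dimension $\dim R+\chi+c$, for some $c$. In particular, every irreducible component of $Q_R$ has dimension at least $\dim R+\chi=N+\dim G$.
\end{lemma}

\begin{proof}
Let $\cV$ be the universal bundle on $R\times X$ and let $\cF=S^2\cV^*\otimes U$. Choose an effective divisor $D$ on $X$ such that $H^1(\cF_t(D))=0$ for all $t\in R$. The direct images on $R$ of $\cF(D)$ and $\cF(D)|_D$ are vector bundles $E^0$ and $E^1$, whose formation commutes with base change, and $\rk E^0-\rk E^1=\chi$. The exact sequence
\[
0\longrightarrow\cF\longrightarrow\cF(D)\longrightarrow\cF(D)|_D\longrightarrow0
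\]
identifies $Q_R$ with the subscheme of the total space of $E^0$ on which $E^0\to E^1$ vanishes. Take $c=\rk E^1$.
\end{proof}

The next lemma is the standard deformation computation for pairs (cf.\ \cite{BR}).

\begin{lemma}\label{lem:smooth}
The stack $\cQ_2$ is smooth of dimension $N$ at each of its points.
\end{lemma}

\begin{proof}
Let $(t,\gamma)\in Q_R$ with $\gamma$ of rank $2$, put $V=V_t$, and consider
\[
\rho\colon\End V\longrightarrow S^2V^*\otimes U,\qquad \rho(\psi)=\psi^t\gamma+\gamma\psi .
\]
Where $\gamma$ is invertible we have $\rho(\frac12\gamma^{-1}\sigma)=\sigma$. So the cokernel of $\rho$ is torsion and, $X$ being a curve, $H^1(\rho)$ is onto.

The form $\gamma$ extends to the first order deformation of $V$ with gluing maps $1+\epsilon\psi_{ij}$ exactly when the cocycle $\rho(\psi_{ij})$ is a coboundary. Hence there is an exact sequence
\[
0\to H^0(S^2V^*\otimes U)\to T_{(t,\gamma)}Q_R\to T_tR\to H^1(S^2V^*\otimes U),
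\]
whose last arrow is the Kodaira--Spencer map followed by $H^1(\rho)$. This arrow is onto, so $\dim T_{(t,\gamma)}Q_R=\dim R+\chi$. By Lemma~\ref{lem:equations}, $Q_R$ is smooth of this dimension at $(t,\gamma)$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\dim\cQ_0=N-3(m-g+1)$ and $\dim\cQ_1\leq N-(2m-g+1)$.
\end{lemma}

\begin{proof}
The first formula says that $\dim\cB=N-\chi$. If $\gamma$ has rank $1$, its kernel is a line subbundle $L$, giving an extension
\[
0\longrightarrow L\longrightarrow V\longrightarrow M\longrightarrow0 .
\]
By symmetry, $\gamma$ is the pull-back of a non-zero $\delta\in H^0(M^{-2}U)$. We compute the dimension of the stack of these data for fixed $k=\deg M$.
\begin{itemize}
\item The pair $(M,\delta)$ is determined by $\divisor\delta\in\Sym^{d_U-2k}X$ and a square root of $U(-\divisor\delta)$, and its automorphisms are $\pm1$. This contributes $d_U-2k$.
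\item The line bundle $L$, whose automorphism group is $\C^*$, contributes $g-1$.
\item The extensions of $M$ by $L$ form the stack $[H^1(M^{-1}L)/H^0(M^{-1}L)]$. This contributes $-\chi(M^{-1}L)=2k-d+g-1$.
\end{itemize}
The sum is $m+2g-2=N-(2m-g+1)$, whatever $k$ is. An automorphism of the data is determined by its action on $V$. So the forgetful map to $\cQ$ is representable, and its image has at most this dimension. Finally, only finitely many $k$ occur over a chart $R$, because $k\leq d_U/2$ and the degrees of quotients of the $V_t$ are bounded below.
\end{proof}

The same count gives the dimension of one of the two flip loci in \cite[\S3]{GO}.

\section{Irreducibility of \texorpdfstring{$\cN_\alpha(2,d)$}{Nalpha(2,d)}}\label{sec:irreducible}

We use Serre's criterion in the following form \cite[Proposition~II.8.23]{Ha}: \emph{a local complete intersection subscheme of a smooth variety is normal if its singular locus has codimension at least two.}

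\begin{proposition}\label{prop:normal}
If $m>g-1$, then $\cQ$ is normal and irreducible.
\end{proposition}

\begin{proof}
Any two points of $\cQ$ lie in the image of a single $Q_R$, so it suffices to treat $Q_R$.

As $m\geq g$, Lemma~\ref{lem:count} shows that the locus in $Q_R$ where $\rk\gamma<2$ has dimension at most $N+\dim G-3$. By Lemma~\ref{lem:equations}, it contains no irreducible component. By Lemma~\ref{lem:smooth}, its complement is smooth of dimension $N+\dim G$. Thus $Q_R$ has pure dimension $N+\dim G$, and Lemma~\ref{lem:equations} exhibits it as a local complete intersection. Its singular locus has codimension at least $3$, so it is normal.

Moreover $Q_R$ is connected, since the line $\{(t,\lambda\gamma)\mid\lambda\in\C\}$ joins $(t,\gamma)$ to the zero section, which is a copy of $R$. A connected normal scheme of finite type is irreducible.
\end{proof}

\begin{theorem}\label{thm:main}
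If $d_U-d>g-1$ and $\alpha\leq d/2$, then $\cN_\alpha(2,d)$ is non-empty, irreducible and connected.
\end{theorem}

\begin{proof}
The $\alpha$-semistable pairs form an open substack $\cS$ of the irreducible stack $\cQ$. We have just seen that $\cQ_2$ is dense in $\cQ$, so it meets the non-empty open substack where $V$ is stable. A pair in this intersection satisfies Definition~\ref{def:ss}, so $\cS$ is non-empty. Hence $\cS$ is irreducible. It maps onto $\cN_\alpha(2,d)$, and Remark~\ref{rem:image} finishes the proof.
\end{proof}

\begin{remark}
The argument also works in rank $n\geq2$. Put $\Delta(V)=\rk(V)d_U-2\deg V$ and assume $\Delta(V)>n(g-1)$. Lemmas~\ref{lem:equations} and~\ref{lem:smooth} hold in any rank, with the same proofs and with $N=\chi(S^2V^*\otimes U)-\chi(\End V)$. If $L=\ker\gamma$ has rank $s\geq1$, then $\gamma$ comes from a form of full rank on $M=V/L$, so $\Delta(M)\geq0$. Apply Lemma~\ref{lem:smooth} to $M$ and count as in Lemma~\ref{lem:count}. These pairs form a locus of dimension at most
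\begin{multline*}
\chi(S^2M^*\otimes U)-\chi(\End M)-\chi(\End L)-\chi(M^*\otimes L)\\
=N-\tfrac{s+1}{2}\bigl(\Delta(V)-s(g-1)\bigr)-\tfrac{s-1}{2}\Delta(M).
\end{multline*}
This integer is less than $N-1$, so Serre's criterion applies as before. Hence, for $2d<n(d_U-g+1)$, the rank $n$ moduli spaces of \cite{Sch04} are irreducible whenever they are non-empty.
\end{remark}

\section{An application to representations in \texorpdfstring{$\SO_0(2,3)$}{SO0(2,3)}}\label{sec:application}

\subsection{Small values of \texorpdfstring{$d_U-d$}{dU-d}}

When $m\leq g-1$, the locus $\cQ_0$ is too large for Proposition~\ref{prop:normal}. We show that $\cQ_2$ is nevertheless irreducible for every $m\geq1$. We use the analogue of the Hitchin map introduced in \cite[\S4]{GO}. Thanks to Lemma~\ref{lem:smooth}, only its general fibre is needed.

\begin{lemma}\label{lem:simple}
The pairs for which $\det\gamma$ has only simple zeros are dense in $\cQ_2$.
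\end{lemma}

\begin{proof}
Fix $x\in X$ with local coordinate $z$, and suppose that $\det\gamma$ has a multiple zero at $x$. If $\gamma(x)=0$, the pair comes from $\cQ_2(U(-x),d)$, which has dimension $N-3$ by Lemma~\ref{lem:smooth}.

If $\gamma(x)\neq0$, completing the square gives a local frame $e_1,e_2$ in which $\gamma=\operatorname{diag}(u,z^2f)$, with $u$ a unit and $f$ regular. Then $\gamma$ extends to the bundle $V'\supset V$ obtained by adjoining $z^{-1}e_2$ at $x$. So $(V,\gamma)$ is recovered from a point of $\cQ_2(U,d+1)$ and a line in the fibre $V'_x$. By Lemma~\ref{lem:smooth}, these data have dimension $(N-3)+1$.

Both constructions define representable maps to $\cQ_2$. Letting $x$ vary, we see that the pairs with a multiple zero form a locus of dimension at most $N-1$, while $\cQ_2$ has pure dimension $N$.
\end{proof}

We recall two classical facts. Let $\xi$ be a line bundle of degree $m\geq1$, and let $\eta\in H^0(\xi^2)$ have simple zeros. The equation $y^2=\eta$ defines, in the total space of $\xi$, a smooth connected ramified double cover $\pi\colon Y\to X$ of genus $2g-1+m$.
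\begin{enumerate}
\item[(a)] The rank two bundles $V$ with a traceless $\varphi\colon V\to V\otimes\xi$ such that $\varphi^2=\eta$ are exactly the direct images $(\pi_*A,y)$ of line bundles $A$ on $Y$. Moreover $\det\pi_*A\cong\Nm(A)\otimes\xi^{-1}$. See \cite[\S\S3--4]{BNR}.
\item[(b)] Since $\pi$ is ramified, each fibre of the norm map $\Nm\colon\Pic Y\to\Pic X$ is a translate of an abelian variety of dimension $m+g-1$. See \cite[\S3]{Mu}.
\end{enumerate}

\begin{proposition}\label{prop:Q2}
If $m\geq1$, then $\cQ_2$ is irreducible. If $2m\geq g$, so is $\cQ\setminus\cQ_0$.
\end{proposition}

\begin{proof}
Let
\[
\cP=\{(D,\xi)\in\Sym^{2m}X\times\Pic^mX\mid\xi^2\cong\cO(D)\}.
\]
This is the pull-back of the squaring map $\Pic^mX\to\Pic^{2m}X$, a connected \'etale cover, under the Abel--Jacobi map, which is surjective on fundamental groups. So $\cP$ is smooth and irreducible, of dimension $2m$. Define
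\[
h\colon\cQ_2\longrightarrow\cP,\qquad h(V,\gamma)=\bigl(\divisor(\det\gamma),\,U\otimes(\det V)^{-1}\bigr).
\]

Take $(D,\xi)\in\cP$ with $D$ reduced, and $\eta\in H^0(\xi^2)$ with divisor $D$. Recall that $S^2V^*\otimes\det V\cong\End_0V$, compatibly with determinants. An isomorphism $U\cong\det V\otimes\xi$ therefore turns forms $\gamma$ into traceless maps $\varphi\colon V\to V\otimes\xi$, and conversely. If $h(V,\gamma)=(D,\xi)$, we can scale this isomorphism so that $\varphi^2=\eta$. In the other direction the scaling is irrelevant, as $(V,\lambda\gamma)\cong(V,\gamma)$ for $\lambda\in\C^*$. By (a), direct image thus maps $\Nm^{-1}(U)$ onto $h^{-1}(D,\xi)$. Zariski locally this map is given by an algebraic family, obtained from a Poincar\'e bundle. By (b), the fibre $h^{-1}(D,\xi)$ is non-empty and connected, of dimension at most $m+g-1$.

Each irreducible component of $\cQ_2$ has dimension $N=\dim\cP+(m+g-1)$ and, by Lemma~\ref{lem:simple}, its general point lies in such a fibre. So each component dominates $\cP$, and any two of them meet a common connected fibre. Distinct components of the smooth stack $\cQ_2$ are open and disjoint, so there is only one.

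If $2m\geq g$, then $\dim\cQ_1<N$ by Lemma~\ref{lem:count}. Hence $\cQ_2$ is dense in $\cQ\setminus\cQ_0$ by Lemma~\ref{lem:equations}.
\end{proof}

\begin{corollary}
Let $d<d_U$ and $\alpha\leq d/2$. If $d_U-d\geq g/2$ or $\alpha<d-d_U/2$, then $\cN_\alpha(2,d)$ is connected, and it is irreducible when non-empty.
\end{corollary}

\begin{proof}
In the notation of Lemma~\ref{lem:count}, an $\alpha$-semistable pair in $\cQ_1$ has $d=\deg L+\deg M\leq\alpha+d_U/2$. So in the second case all $\alpha$-semistable pairs lie in $\cQ_2$. In both cases, apply Proposition~\ref{prop:Q2} and Remark~\ref{rem:image}.
\end{proof}

\subsection{Higgs bundles}

An \emph{$\SO_0(2,3)$-Higgs bundle} $(F,W,\beta,\gamma)$ consists of a line bundle $F$, an oriented orthogonal bundle $W$ of rank $3$, and sections $\beta\in H^0(W\otimes FK)$ and $\gamma\in H^0(W\otimes F^{-1}K)$. Its invariants are $(a,w)=(\deg F,w_2(W))$. The maps
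\[
\gamma\colon F\to W\otimes K,\quad \gamma^t\colon W\to F^{-1}K,\quad \beta\colon F^{-1}\to W\otimes K,\quad \beta^t\colon W\to FK
\]
define a Higgs field on $F\oplus W\oplus F^{-1}$. The object is \emph{semistable} if no subbundle invariant under this field has positive degree. This is an open condition. Let $\cM_{a,w}$ be the moduli space of semistable objects with invariants $(a,w)$ (see \cite{Sch08}). We quote the following facts.
\begin{enumerate}
\item[(i)] The non-abelian Hodge correspondence is a homeomorphism $\cR_{a,w}\cong\cM_{a,w}$ (see \cite{GGM}).
\item[(ii)] The Hitchin function $\|\beta\|_{L^2}^2+\|\gamma\|_{L^2}^2$ is proper, so it has a local minimum on each connected component of $\cM_{a,w}$ (see \cite{Hi,ABCGGO}).
\item[(iii)] If $0<a<2g-2$, every local minimum has $\beta=0$.
\end{enumerate}
Fact (iii) is the case $(p,q)=(2,3)$ of the classification of local minima for $\SO(p,q)$ in \cite[\S5]{ABCGGO}; for $a\neq0$, the space $\cM_{a,w}$ is open and closed in the moduli space for $\SO(2,3)$. The analogous statement for $\mathrm{Sp}(4,\R)$ is due to Gothen \cite{Go}.

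\subsection{The connectedness theorem}

\begin{theorem}\label{thm:reps}
If $0<|a|<2g-2$, then $\cR_{a,w}$ is connected for both values of $w$.
\end{theorem}

\begin{proof}
Exchanging $F$ with $F^{-1}$ and $\beta$ with $\gamma$, we may assume $a>0$. Choose $d\equiv w\pmod 2$ and a line bundle $U$ of degree $d+2g-2-a$, so that $m=2g-2-a\geq1$. For $(V,\gamma)\in\cQ$ put
\[
W=S^2V^*\otimes\det V\cong\End_0V,\qquad F=\det V\otimes KU^{-1},
\]
the quadratic form on $W$ being the determinant. Then $W\otimes F^{-1}K=S^2V^*\otimes U$, and $(F,W,0,\gamma)$ is a Higgs bundle with invariants $(a,w)$.

Every Higgs bundle with these invariants and $\beta=0$ arises in this way. Indeed, $\SO(3,\C)\cong\mathrm{PGL}(2,\C)$, so $W\cong\End_0V$ for some $V$ with $\deg V\equiv w\pmod2$. Line bundles of even degree have square roots, so we can twist $V$ to achieve $\det V\cong FUK^{-1}$.

Let $\cS\subset\cQ$ be the open substack on which $(F,W,0,\gamma)$ is semistable. It misses $\cQ_0$, since for $\gamma=0$ the subbundle $F$ is invariant and has degree $a>0$. Suppose it contains a point of $\cQ_1$. In the notation of Lemma~\ref{lem:count}, $\gamma$ is then a non-zero map $F\to IK$, where $I=M^{-2}\otimes\det V\subset W$ is isotropic. So $a\leq\deg I+2g-2$. Also $F\oplus I$ is invariant, so $a+\deg I\leq0$. Together these give $a\leq g-1$, and hence $2m\geq2g-2\geq g$.

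Thus either $\cS\subset\cQ_2$, or $\cS\subset\cQ\setminus\cQ_0$ and $2m\geq g$. By Proposition~\ref{prop:Q2} and Remark~\ref{rem:image}, the image of $\cS$ in $\cM_{a,w}$ is connected. By (ii) and (iii) it meets every connected component. So $\cM_{a,w}$ is connected, and by (i) so is $\cR_{a,w}$.
\end{proof}

\end{document}
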